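# A short proof of the Jordan–Chevalley decomposition for $G$-bundles on elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frăţilă, Gunningham and Li proved a Jordan–Chevalley theorem for framed semistable $G$-bundles of degree $0$ on a curve of arithmetic genus $1$, and described the resulting partition of the moduli stack. We give a short proof of both statements for smooth, nodal and cuspidal curves, in every characteristic. The semisimple part of a bundle is encoded as a homomorphism from a fixed diagonalizable group to $G$. Uniqueness is then read off from the identity endomorphism of one vector bundle, and the rest follows from one étale map. No coarse moduli space is used.

## 1. Introduction

### 1.1. Overview and main results

Let $k$ be an algebraically closed field of any characteristic, and let $E$ be an integral projective curve of arithmetic genus $1$ over $k$, with a smooth point $x_0$. Thus $E$ is cuspidal, nodal or smooth. Let $G$ be a connected reductive group over $k$.

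Write $\underline G_E$ for the stack of semistable $G$-bundles of degree $0$ on $E$, with the conventions of [FGL].

- For smooth $E$, these are the bundles that lie in the component of the trivial bundle and have semistable adjoint bundle.
- For singular $E$, they are the bundles that become trivial on the normalization.

Let $G_E$ be the space of such bundles with a *framing*, meaning a trivialization at $x_0$. The group $G$ acts on the framing, and $\underline G_E=G_E/G$. For a connected reductive subgroup $H\subset G$, induction $H_E\to G_E$ is injective (Lemma 2.4), and we suppress it from the notation.

#### 1.1.1. The decomposition

A point $p\in G_E$ is *semisimple* if its orbit $Gp$ is closed. It is *unipotent* if $\overline{Gp}$ contains the trivial bundle $1$. Let $G_E^{\mathrm{uni}}$ be the set of unipotent points. The homomorphism $Z(G)\times G\to G$ gives an action $(s,p)\mapsto s\cdot p$ of the group $Z(G)_E$ on $G_E$, which commutes with the action of $G$.

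A *factorization* of $p\in G_E$ is a triple $(H,s,u)$, where $H\subset G$ is a connected reductive subgroup and
$$s\in Z(H)_E,\qquad u\in H_E^{\mathrm{uni}},\qquad p=s\cdot u.$$
It is a *Jordan datum* if moreover $\operatorname{Stab}_G(s)^\circ=H$.

**Theorem 1.1** ([FGL, Theorem 1.1]). *Every $p\in G_E$ has exactly one Jordan datum $(H_p,p_s,p_u)$.*

#### 1.1.2. The partition

An *$E$-pseudo-Levi subgroup* is the connected stabilizer of a semisimple point. For such a subgroup $H$, put $W_{G,H}=N_G(H)/H$ and
$$(H_E)^{\mathrm{reg}}_\heartsuit=\{s\cdot u \mid s\in Z(H)_E,\ \operatorname{Stab}_G(s)^\circ=H,\ u\in H_E^{\mathrm{uni}}\}\subset H_E .$$
Let $(G_E)_H$ be the image of this set in $G_E$. Let $(G_E)_{[H]}$ be the set of $p$ such that $\overline{Gp}$ contains a semisimple point with connected stabilizer $H$. It depends only on the conjugacy class $[H]$.

Locally closed subsets carry their reduced structure, and underlining denotes the corresponding quotient stack.

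**Theorem 1.2** ([FGL, Theorems 1.3 and 1.4]). *These three sets are locally closed, and*
$$G_E=\bigsqcup_H\,(G_E)_H,\qquad \underline G_E=\bigsqcup_{[H]}\,(\underline G_E)_{[H]} .$$
*For each $E$-pseudo-Levi subgroup $H$, induction gives isomorphisms*
$$(H_E)^{\mathrm{reg}}_\heartsuit\xrightarrow{\ \sim\ }(G_E)_H,\qquad (\underline H_E)^{\mathrm{reg}}_\heartsuit/W_{G,H}\xrightarrow{\ \sim\ }(\underline G_E)_{[H]} .$$

**Remark 1.3.** For smooth curves over $\mathbb C$, related normal forms appear in [BG], [BEG, Theorem 5.6] and [FM], and related analytic charts in [LN]. The only earlier proof we know in the generality above is that of [FGL]. That paper also compares unipotent cones and classifies $E$-pseudo-Levi subgroups. These separate results are not treated here.

### 1.2. The method and its sources

In [FGL], Theorem 1.1 is deduced from Theorem 1.2, whose hard part is the injectivity of the last map. That map is factored through a base change along a morphism of coarse moduli spaces. The new map is shown to be étale on a strongly regular locus, and birational by a comparison of generic degrees. The argument needs the identification of the coarse moduli space with $T_E/\!/W$ and a partition of that space by root subsystems.

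We go in the other direction. Let $D$ be the diagonalizable group whose characters are the degree $0$ line bundles on $E$. A point $s\in Z(H)_E$ is the same thing as a homomorphism $\hat s\colon D\to Z(H)$. The main observation is that $\hat s\colon D\to G$ is the same for *all* factorizations of $p$ (Proposition 3.1). This computes the stabilizers and proves uniqueness. Injectivity in Theorem 1.2 then reduces to the formula $H_{gp}=gH_pg^{-1}$.

The coarse moduli space, strong regularity and the degree count are therefore not needed. Nor are three other inputs of [FGL]: Borel–de Siebenthal theory, Sumihiro's embedding theorem, and Sun's theorem on semistability in characteristic $p$. No result of [FGL] is assumed.

Several ingredients are borrowed.

- The grading by line bundles goes back to Atiyah [At]. For smooth $E$, the group $D$ is the diagonalizable factor of the fundamental group scheme studied in [Lan] and [Br]. The grading is also implicit in the Tannakian description of [FGL, §5], which is applied there to unipotent bundles.
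- The étale map, and the use of its openness near a semisimple bundle, come from [FGL, §§4.1 and 4.4]. The rigidity of sections at $x_0$ is used in [FGL, §2.5].
- Degree $0$ Borel reductions, which are also an input to [FGL], are known from [Las], [BN], [Fr1] and [Fr2]. Appendix A includes a proof by the usual density and specialization argument.

## 2. Preliminaries

This section fixes notation and proves two lemmas about sections of associated bundles.

### 2.1. Notation and standard facts

Points are $k$-points, representations are finite-dimensional, and centres and centralizers are scheme-theoretic. Fix a maximal torus and a Borel subgroup $T\subset B\subset G$. Put $J=\operatorname{Pic}^0(E)$, and write $\Gamma$ for global sections on $E$. Since $E$ is integral, $\Gamma(L)=0$ for every nontrivial $L\in J$.

For $p\in G_E$ and a representation $V$, let $V_p$ be the associated vector bundle. The framing identifies its fibre at $x_0$ with $V$. The action of $g\in G$ on $G_E$ coincides with induction along conjugation by $g$.

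The stack $\operatorname{Bun}_G(E)$ is smooth, and $\underline G_E$ is an open substack of finite type. Besides this, semicontinuity and Riemann–Roch, we use the following general facts.

**(F1)** Let $H\subset G$ be a smooth subgroup. The representable map $\operatorname{Bun}_H(E)\to\operatorname{Bun}_G(E)$ is étale at $Q$ if $\mathrm H^0$ and $\mathrm H^1$ of $(\mathfrak g/\mathfrak h)_Q$ vanish. Indeed, reductions of a bundle $P$ are sections of the smooth morphism $P/H\to E$, and these two groups are the tangent and obstruction spaces for such a section.

**(F2)** Let $S\subset G$ be a diagonalizable subgroup scheme. Then $C_G(S)$ is smooth with Lie algebra $\mathfrak g^S$, and $C_G(S)^\circ$ is reductive [CGP, A.8.10 and A.8.12].

**(F3)** An étale morphism between algebraic spaces of finite type over $k$ that is bijective on points is an isomorphism [EGA, 17.9.1].

**(F4)** The conjugates of $B$ cover $G$, and the conjugates of $\operatorname{Lie}B$ cover $\mathfrak g$ [Bo, 11.10 and 14.25].

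### 2.2. Reductions to a Borel subgroup

The following known result is proved in Appendix A.

**Proposition 2.1.** *Every bundle in $\underline G_E$ has a reduction to $B$ whose associated line bundles all have degree $0$.*

**Corollary 2.2.** *Let $p\in G_E$.*

1. *For every representation $V$, the bundle $V_p$ is an iterated extension of line bundles of degree $0$.*
2. *The closure $\overline{Gp}$ meets $T_E$.*

*Proof.* For (1), take a complete $B$-stable flag in $V$.

For (2), change the framing so that $p$ is induced from a framed $B$-bundle $b$ as in the proposition. Choose a cocharacter $\lambda$ of $T$ that is positive on the roots of $B$. Conjugation by $\lambda(a)$ extends to a family of endomorphisms of $B$ indexed by $a\in\mathbb A^1$, whose member at $0$ is the projection onto $T$. Inducing $b$ along this family gives a morphism $\mathbb A^1\to G_E$. It sends $a\ne0$ to $\lambda(a)p$ and sends $0$ into $T_E$. ∎

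Part (1), applied to a connected reductive subgroup $H$ acting on $\mathfrak g$, shows that induction does map $H_E$ to $G_E$.

### 2.3. Central bundles as homomorphisms

For a diagonalizable group scheme $Z$ of finite type, $Z_E$ is the group of framed fppf $Z$-torsors whose associated line bundles have degree $0$. Sending $s$ to the map $\chi\mapsto\chi_*s$ identifies its points with $\operatorname{Hom}(X^*(Z),J(k))$. It suffices to check this for $\mathbb G_m$, where it is clear, and for $\mu_n$, where it follows from the Kummer sequence.

Let $D$ be the diagonalizable group scheme whose character group is the abstract group $J(k)$. By duality,
$$Z_E(k)=\operatorname{Hom}(D,Z),\qquad s\mapsto\hat s, \tag{2.1}$$
functorially in $Z$. If $V=\bigoplus_\chi V_\chi$ is the weight decomposition of a representation of $Z$, then the invariants of $D$ acting through $\hat s$ are
$$V^{\hat s}=\bigoplus_{\chi_*s\,\simeq\,\mathcal O}V_\chi . \tag{2.2}$$
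In particular, $V\mapsto V^{\hat s}$ is exact.

### 2.4. Sections of associated bundles

**Lemma 2.3.** *Let $p\in G_E$ and let $V$ be a representation of $G$.*

1. *A section of $V_p$ that vanishes at $x_0$ is zero.*
2. *Suppose $p=s\cdot u$ with $s\in Z(G)_E$ and $u\in G_E^{\mathrm{uni}}$. Then the value at $x_0$ of every section of $V_p$ lies in $V^{\hat s}$. Moreover, $\Gamma(V_p)=0$ if and only if $V^{\hat s}=0$.*

*Proof.* (1) By Corollary 2.2, $V_p(-x_0)$ is an iterated extension of line bundles of degree $-1$, so it has no nonzero section.

(2) We claim that for every representation $M\neq0$ and every $L\in J$,
$$\Gamma(L\otimes M_u)\ne0\iff L\simeq\mathcal O .$$
The set of $q\in G_E$ with $\Gamma(L\otimes M_q)\neq0$ is closed and $G$-stable. If it contains $u$, it contains $1$, and so $L\simeq\mathcal O$. Conversely, $M_u$ has a line subbundle $L'$ of degree $0$. The implication just proved, applied to $L'^{-1}$, shows that $L'$ is trivial. Hence $\Gamma(M_u)\ne0$.

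Now decompose $V$ under $Z(G)$. This gives
$$V_p=\bigoplus_\chi\chi_*s\otimes(V_\chi)_u ,$$
compatibly with the framings. Both assertions follow from the claim and (2.2). ∎

Apply part (1) to $\operatorname{End}(V)$ with $V$ faithful. It shows that framed bundles have no nontrivial automorphisms, even infinitesimal ones. So $G_E$ is an algebraic space, which is all the representability we need.

**Lemma 2.4.** *For a connected reductive subgroup $H\subset G$, the map $H_E\to G_E$ is injective.*

*Proof.* Suppose $q,q'\in H_E$ have the same image. Let $H\times H$ act on $G$ by left and right translation. An isomorphism of the induced framed $G$-bundles is a section $\phi$, with $\phi(x_0)=1$, of the bundle with fibre $G$ associated with $(q,q')$.

Choose a finite-dimensional $H\times H$-submodule $M\subset k[G]$ that generates the ideal of $H$. It defines an equivariant map $G\to M^*$ with zero fibre $H$. The image of $\phi$ is a section of $(M^*)_{(q,q')}$ vanishing at $x_0$, hence is zero by Lemma 2.3(1). So $\phi$ lies in the subbundle with fibre $H$. In other words, it is an isomorphism of framed $H$-bundles. ∎

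## 3. The homomorphism attached to a framed bundle

We now prove the statement on which the argument rests, and deduce the stabilizers of central bundles from it.

**Proposition 3.1.** *If $(H,s,u)$ and $(H',s',u')$ are factorizations of the same point $p\in G_E$, then $\hat s=\hat s'$ as homomorphisms $D\to G$.*

*Proof.* Choose a closed embedding $G\subset \mathrm{GL}(V)$, and let $H\times H'$ act on $\operatorname{End}(V)$ by $(h,h')a=hah'^{-1}$. Consider the point
$$(s\cdot u,\ s'\cdot u')=(s,s')\cdot(u,u')\in(H\times H')_E ,$$
in which $(s,s')$ is central and $(u,u')$ is unipotent. The vector bundle associated with this point and with $\operatorname{End}(V)$ is $\mathcal{E}nd(V_p)$. Its identity section has value $\mathrm{id}_V$ at $x_0$.

By Lemma 2.3(2) for the group $H\times H'$, the vector $\mathrm{id}_V$ is invariant under $(\hat s,\hat s')$. This says that $\hat s(d)\,\hat s'(d)^{-1}=\mathrm{id}_V$ for every scheme-valued point $d$ of $D$. ∎

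**Corollary 3.2.** *Let $H\subset G$ be connected reductive and let $s\in Z(H)_E$. Then $\operatorname{Stab}_G(s)=C_G(\hat s)$.*

*Proof.* For $g\in G$, the point $gs$ has the factorization $(gHg^{-1},gs,1)$, whose homomorphism is $g\hat sg^{-1}$. So $gs=s$ implies $g\hat sg^{-1}=\hat s$, by Proposition 3.1. Conversely, (2.1) shows that $s$ is induced from the image of $\hat s$. It is therefore fixed by every $g$ that centralizes this image.

The equality also holds for group schemes. Indeed, the stabilizer has Lie algebra $\Gamma(\mathfrak g_s)=\mathfrak g^{\hat s}$, so both groups are smooth by (F2). ∎

## 4. The Jordan–Chevalley theorem

We prove the two halves of Theorem 1.1 in §4.1 and §4.2. In §4.3 we describe all the relevant loci in terms of $H_p$, and in §4.4 we deduce Theorem 1.2.

### 4.1. Proof of uniqueness

Let $(H,s,u)$ and $(H',s',u')$ be Jordan data for $p$. Proposition 3.1 gives $\hat s=\hat s'$, and Corollary 3.2 then gives
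$$H=C_G(\hat s)^\circ=H'.$$
By (2.1), $s=s'$ in $Z(H)_E$. By Lemma 2.4, $s\cdot u=s\cdot u'$ in $H_E$. Multiplying by $s^{-1}$ gives $u=u'$. ∎

### 4.2. Proof of existence

For a connected reductive subgroup $H\subset G$, define the open subset
$$H_E^{\mathrm{reg}}=\{q\in H_E\mid\Gamma((\mathfrak g/\mathfrak h)_q)=0\}.$$
The bundle $(\mathfrak g/\mathfrak h)_q$ has degree $0$, so by Riemann–Roch its $\mathrm H^1$ also vanishes on this subset. By (F1), the map $\underline H_E^{\mathrm{reg}}\to\underline G_E$ is étale. Hence so is its base change
$$f_H\colon G\times^H H_E^{\mathrm{reg}}\to G_E,\qquad[g,q]\mapsto gq .$$

**Proposition 4.1.** *Let $p\in G_E$ and $t\in T_E\cap\overline{Gp}$. Then some point of $Gp$ has a Jordan datum of the form $(H,t,u)$.*

*Proof.* Put $H=C_G(\hat t)^\circ$. By Corollary 3.2 for the subgroup $T$, this group equals $\operatorname{Stab}_G(t)^\circ$. By (F2), it is reductive with $\mathfrak h=\mathfrak g^{\hat t}$. It contains $T$, so $\hat t$ factors through $Z(H)$, that is, $t\in Z(H)_E$. Since $(\mathfrak g/\mathfrak h)^{\hat t}=0$, Lemma 2.3(2) gives $t\in H_E^{\mathrm{reg}}$.

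The map $f_H$ is open, so $[1,t]$ lies in the closure of $f_H^{-1}(Gp)$. It is also equivariant with finite fibres, so $f_H^{-1}(Gp)$ is a finite union of orbits. Thus $[1,t]$ lies in the closure of one of them, say the orbit of $[1,q]$. This means that
$$q\in H_E\cap Gp\qquad\text{and}\qquad t\in\overline{Hq}\subset H_E .$$
Multiplication by $t^{-1}$ is an $H$-equivariant automorphism of $H_E$. So $u=t^{-1}\cdot q$ satisfies $1\in\overline{Hu}$, and $(H,t,u)$ is a Jordan datum for $q$. ∎

Such a point $t$ exists by Corollary 2.2(2), and a conjugate of a Jordan datum is a Jordan datum. This completes the proof of Theorem 1.1. By uniqueness,
$$H_{gp}=gH_pg^{-1},\qquad(gp)_s=g\,p_s\qquad(g\in G). \tag{4.1}$$

### 4.3. Closed orbits and the regular locus

**Lemma 4.2.** *The only closed orbit in $\overline{Gp}$ is $Gp_s$, and it meets $T_E$.*

*Proof.* An orbit of minimal dimension in $\overline{Gp}$ is closed. Any closed orbit in $\overline{Gp}$ contains a point $t\in T_E$, by Corollary 2.2(2). By Proposition 4.1 and (4.1), $t$ lies in $Gp_s$. ∎

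It follows that the $E$-pseudo-Levi subgroups are exactly the groups $H_p$, and that each contains a maximal torus of $G$. Moreover, as sets,
$$(H_E)^{\mathrm{reg}}_\heartsuit=(G_E)_H=\{p\mid H_p=H\},\qquad(G_E)_{[H]}=\{p\mid H_p\in[H]\}. \tag{4.2}$$

**Lemma 4.3.** *For every connected reductive subgroup $H\subset G$,*
$$H_E^{\mathrm{reg}}=\{p\in G_E\mid H_p\subset H\}.$$

*Proof.* Both sides lie in $H_E$, since $p\in(H_p)_E$. So let $p\in H_E$, and let $(K,s,u)$ be its Jordan datum relative to the group $H$. This is also a factorization of $p$ relative to $G$. By Proposition 3.1 and Corollary 3.2,
$$H_p=C_G(\hat s)^\circ\supset C_H(\hat s)^\circ=K.$$
Lemma 2.3(2) for the group $K$, together with (F2), now gives
$$p\in H_E^{\mathrm{reg}}\iff(\mathfrak g/\mathfrak h)^{\hat s}=0\iff\mathfrak g^{\hat s}=\mathfrak h^{\hat s}\iff H_p=K\iff H_p\subset H. \qquad∎$$

### 4.4. Proof of Theorem 1.2

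The two disjoint unions are immediate from (4.2).

For a connected reductive subgroup $K\subset G$, let $U_K\subset G_E$ be the image of $f_K$, which is open. By Lemma 4.3, it consists of those $p$ for which $H_p$ is conjugate to a subgroup of $K$.

Fix an $E$-pseudo-Levi subgroup $H$, and put $Y=(H_E)^{\mathrm{reg}}_\heartsuit$. By (4.2) and Lemma 4.3,
$$(G_E)_{[H]}=U_H\setminus\bigcup_{K\subsetneq H}U_K,\qquad Y=H_E^{\mathrm{reg}}\cap(G_E)_{[H]} . \tag{4.3}$$
So $(G_E)_{[H]}$ is closed in $U_H$, and $Y$ is closed in $H_E^{\mathrm{reg}}$.

Let $N=N_G(H)$. This group acts on $H_E$ by conjugation, compatibly with its action on $G_E$, and it preserves $H_E^{\mathrm{reg}}$ and $Y$. The group $W_{G,H}=N/H$ is finite, because $H$ contains a maximal torus. Hence $f_H$ descends along a $W_{G,H}$-torsor to an étale map
$$G\times^N H_E^{\mathrm{reg}}\to G_E .$$
The preimage of $(G_E)_{[H]}$ under this map is reduced, being étale over a reduced space. By (4.3), it is therefore $G\times^NY$. We obtain an étale map
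$$G\times^NY\to(G_E)_{[H]} . \tag{4.4}$$

This map is surjective by (4.1) and (4.2). It is also injective: if $y$ and $gy$ both lie in $Y$, then $H=H_{gy}=gHg^{-1}$, so $g\in N$. By (F3), it is an isomorphism.

Dividing (4.4) by $G$ gives
$$(\underline H_E)^{\mathrm{reg}}_\heartsuit/W_{G,H}=Y/N\xrightarrow{\ \sim\ }(\underline G_E)_{[H]} .$$
Finally, $Y$ is closed in $G\times^NY$, as a fibre of the projection to $G/N$. So (4.4) maps $Y$ isomorphically onto a closed subspace of $(G_E)_{[H]}$, and this subspace is $(G_E)_H$. ∎

## 5. Examples

The following illustrations are not used in the proofs.

**Example 5.1.** Let $G=\mathrm{GL}(V)$ and let $E$ be smooth. By [At], we have $V_p=\bigoplus_{L\in J}L\otimes\mathcal U_L$, where each $\mathcal U_L$ is an iterated extension of trivial line bundles. Taking fibres at $x_0$ gives a grading $V=\bigoplus_L V^L$. The homomorphism $\hat p_s$ is this grading, and $H_p=\prod_L\mathrm{GL}(V^L)$.

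**Example 5.2.** Let $E$ be cuspidal, $G=\mathrm{PGL}_2$ and $\operatorname{char}k=2$. For nonzero $t\in T_E=\mathfrak t$, the image of $\hat t$ is the infinitesimal group $\mu_2\subset T$, whose centralizer is $N_G(T)$. So $T$ is an $E$-pseudo-Levi subgroup, although the Weyl group acts trivially on $T_E$. The proof above needs no change in this case, since it never assumes that the Weyl group acts generically freely.

## Appendix A. Borel reductions of degree zero

Here we prove Proposition 2.1, using only §2.1. Let $P\in\underline G_E$.

### A.1. Singular curves

Let $\nu\colon\mathbb P^1\to E$ be the normalization, $y$ the singular point, and $\Delta=\nu^{-1}(y)$. The scheme $\Delta$ is a pair of points or a double point. A morphism out of $\mathbb P^1$ descends to $E$ exactly when it is constant on $\Delta$.

Trivialize $\nu^*P$. A point of the fibre $P_y$ gives a second trivialization over $\Delta$, which we choose to agree with the first at one closed point. The two differ by some $\gamma\in G(\Delta)$ that equals $1$ at that point. Such a $\gamma$ is an element of $G$ in the nodal case and of $\mathfrak g$ in the cuspidal case.

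By (F4), after changing both trivializations by the same element of $G$, we may assume $\gamma\in B(\Delta)$. The constant section of $\nu^*P/B$ given by the base point of $G/B$ then descends to $E$. The resulting $B$-bundle is trivial on $\mathbb P^1$, so its line bundles have degree $0$.

### A.2. Smooth curves

*Step 1: $P$ is a limit of $T$-bundles.* Each root $\alpha$ defines a surjection $T_E\to J$, and $T_E$ is irreducible. So there is $t\in T_E$ for which every $\alpha_*t$ is nontrivial. The bundle $(\mathfrak g/\mathfrak t)_t=\bigoplus_\alpha\alpha_*t$ has no cohomology, so $\underline T_E\to\underline G_E$ is étale at $t$, by (F1). The stack $\underline G_E$ is irreducible, being open in a smooth connected stack.

Choose an irreducible affine smooth chart $S\to\underline G_E$ with a point over $P$. By the previous paragraph, the family over $S$ acquires a degree $0$ reduction to $T$ over some nonempty étale $S$-scheme $S'$. Take an irreducible curve in $S$ that passes through the chosen point and meets the image of $S'$. Normalize it in the function field of a curve in $S'$ lying above it.

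After shrinking, we get a smooth connected pointed curve $(C,c)$ and a $G$-bundle $\mathcal P$ on $E\times C$ with $\mathcal P_c\simeq P$. Over $C\setminus\{c\}$, this bundle has a degree $0$ reduction to $T$, and hence to $B$.

*Step 2: the limiting reduction has degree $0$.* Since $\mathcal P/B$ is proper over the smooth surface $E\times C$, the $B$-reduction extends to the complement of a finite subset of $E\times\{c\}$. Its restriction to $E\times\{c\}$ then extends to a $B$-reduction $Q$ of $P$.

Let $\mathfrak a\subset\mathfrak g$ be a $B$-stable subspace of dimension $m$. Away from the finite subset, $\Lambda^m\mathfrak a$ defines a line subbundle of $\Lambda^m\mathfrak g_{\mathcal P}$. Because the surface is smooth, this extends to a line bundle $\mathcal L$ on $E\times C$ with a map to $\Lambda^m\mathfrak g_{\mathcal P}$. The degree of $\mathcal L$ on the fibres is constant, hence $0$.

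On $E\times\{c\}$, the map is nonzero and factors through the line subbundle $\det\mathfrak a_Q$. So $\deg\mathfrak a_Q\ge0$. Since $\mathfrak g_P$ is semistable of degree $0$, it follows that $\deg\mathfrak a_Q=0$.

Letting $\mathfrak a$ run through a complete $B$-stable flag of $\mathfrak g$, we find $\deg\alpha_*Q=0$ for every root $\alpha$. The same holds for every character of $G$, because $P$ lies in the component of the trivial bundle. The roots and the characters of $G$ together span $X^*(T)\otimes\mathbb Q$, so all line bundles associated with $Q$ have degree $0$. ∎
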